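\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restated}[2]{\renewcommand{\reptitle}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}

\title{A short proof of the root bounds for descent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a finite set of positive integers with maximum $m$, and let $d(I,n)$ be the polynomial that counts the permutations of $n$ elements with descent set $I$. Bencs showed that every complex root $z_0$ of this polynomial satisfies $|z_0|\le m$ and $|z_0-m|\le m+1$. We give a short proof that uses only direct counting and the triangle inequality. The same counts yield his two theorems on coefficient sequences. By a separate argument we prove his conjecture that the roots lie in the disk with diameter $[-1,m]$.
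\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$. The descent set of $\pi\in\mathcal S_n$ is $\{i\in[n-1]\mid \pi_i>\pi_{i+1}\}$. Given a finite set $I\subseteq\mathbb Z^+$ and an integer $n>m=\max(I\cup\{0\})$, let $D(I,n)$ consist of the members of $\mathcal S_n$ with descent set $I$, and put
\[
 d(I,n)=|D(I,n)|.
\]
By a theorem of MacMahon \cite{MacMahon}, these numbers are the values of a polynomial of degree $m$, the \emph{descent polynomial} of $I$.

Diaz-Lopez, Harris, Insko, Omar and Sagan \cite{DHIOS} conjectured that its roots satisfy $|z_0|\le m$ and $\Re z_0\ge-1$. Our main purpose is to give a short, self-contained proof of the following stronger statement, due to Bencs \cite[Theorem 5.9]{Bencs}.

\begin{restated}{Theorem}{th:main}
Let $I\ne\emptyset$. Every complex root $z_0$ of $d(I,z)$ satisfies $|z_0|\le m$ and $|z_0-m|\le m+1$. Consequently $-1\le\Re z_0\le m$.
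\end{restated}

The second inequality is the difficult one, and we know of two earlier proofs. The one in \cite{Bencs} has three regimes, according to the length of the last run of consecutive elements of $I$, and it leaves finitely many sets to a numerical check. Jiradilok and McConville \cite{JM} independently obtained $|z_0|\le m$ and the sharper bound $|z_0-m+1|\le m$. They use Naruse's hook-length formula, their Slice and Push Inequality, and two analytic lemmas.

Like Bencs, we expand $d(I,z)$ in the base $\binom zk$, separate the terms of the last run $r+1,\dots,m$, and sum these by parts. The new step is to take out the factor $\binom zr$ first. This is possible because the coefficients along the run stay monotone after division by $\binom kr$. One estimate then covers every $I$.

Two further conjectures of \cite{DHIOS}, also settled in \cite{Bencs}, concern the coefficients in
\[
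 d(I,z)=\sum_{k=0}^m(-1)^{m-k}c_k(I)\binom{z+1}k=\sum_{k=0}^m a_k(I)\binom{z-m}k .
\]
Each follows from our preliminary lemmas in a few lines, the second in a stronger form.

\begin{restated}{Proposition}{pro:c}
The numbers $c_0(I),\dots,c_m(I)$ are non-negative integers.
\end{restated}

\begin{restated}{Proposition}{pro:a}
Let $I\neq\emptyset$. The sequence $a_k(I)/\binom mk$, $0\le k\le m$, is non-negative and concave. Consequently $a_0(I),\dots,a_m(I)$ is log-concave.
\end{restated}

Finally we prove \cite[Conjecture 6.3]{Bencs}, which to our knowledge has been open. It implies all the root bounds mentioned above.

\begin{restated}{Theorem}{th:disk}
Let $I\ne\emptyset$. Every complex root $z_0$ of $d(I,z)$ satisfies $\left|z_0-\frac{m-1}2\right|\le\frac{m+1}2$.
\end{restated}

Section~\ref{sec:pre} contains two counting lemmas. We apply them to the coefficients in Sections~\ref{sec:c} and~\ref{sec:a}, and to the roots in Section~\ref{sec:root}. The proof of Theorem~\ref{th:main} depends on Section~\ref{sec:pre} alone. Theorem~\ref{th:disk} is proved in Section~\ref{sec:disk}.

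\section{Preliminaries}\label{sec:pre}

From now on $I\neq\emptyset$ is fixed, $I^-=I\setminus\{m\}$ and $I_0=I\cup\{0\}$. Let $f_k$ be the number of permutations of $[k]$ with descent set $I\cap[k-1]$, and let $f_0=1$. Appending a new largest or a new smallest entry to a permutation shows that
\[
 1=f_0\le f_1\le f_2\le\cdots .
\]

The first two formulas below are classical (see \cite{MacMahon,DHIOS}). The third is equivalent to the expansion used in \cite[Corollary 5.3]{Bencs}. One count gives all three.

\begin{Lemma}\label{lem:formulas}
We have
\begin{align}
 d(I,z)&=f_m\binom zm-d(I^-,z),\label{eq:rec}\\
 d(I,z)&=\sum_{k\in I_0}(-1)^{|I\setminus[k]|}f_k\binom zk,\label{eq:alt}\\
 d(I,z)&=\sum_{\sigma\in D(I^-,m)}\left(\binom zm-\binom{z-\sigma_m}{m-\sigma_m}\right).\label{eq:last}
\end{align}
\end{Lemma}

\begin{proof}
Let $n>m$ and $\sigma\in D(I^-,m)$. There are $\binom nm$ permutations $\pi\in\mathcal S_n$ whose first $m$ entries are in the relative order $\sigma$ and whose other entries increase. As $\sigma$ varies, they make up $D(I,n)\cup D(I^-,n)$. This gives \eqref{eq:rec}, and iterating \eqref{eq:rec} gives \eqref{eq:alt}. Such a $\pi$ has $\pi_m<\pi_{m+1}$ exactly when the values $1,\dots,\sigma_m$ are all among its first $m$ entries. This happens in $\binom{n-\sigma_m}{m-\sigma_m}$ cases, which gives \eqref{eq:last}.
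\end{proof}

Let $r$ be the largest element of $\{0,\dots,m\}\setminus I$, so that $r+1,\dots,m$ is the last run of $I$. Part (i) of the next lemma is obtained by induction in the proof of \cite[Proposition 5.4]{Bencs}. Part (ii) is the new ingredient.

\begin{Lemma}\label{lem:growth}
The following hold.
\begin{enumerate}
 \item[(i)] $\sum_{k\in I_0,\;k\le r}f_k\le f_{r+1}$.
 \item[(ii)] The numbers $g_k=f_k/\binom kr$ satisfy $g_{r+1}\le g_{r+2}\le\dots\le g_m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $r=0$, then $f_0=\dots=f_m=1$ and both claims are clear. Let $r\ge1$.

(i) Let $b$ be the largest index in the sum. Then $b<r$ and $b+1\notin I$. Form a permutation of $[b+2]$ by putting $1$ in position $b+1$, putting any of the other $b+1$ values last, and arranging the first $b$ entries with descent set $I\cap[b-1]$. The result has descent set $I\cap[b+1]$. Hence the sum is at most $(b+1)f_b\le f_{b+2}\le f_{r+1}$.

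(ii) Choose $\pi\in\mathcal S_m$ uniformly at random. For $r<k\le m$ let $E_k$ be the event that $\pi_1\dots\pi_r$ has descent set $I\cap[r-1]$ and $\pi_r<\max(\pi_{r+1},\dots,\pi_k)$. Equivalently, $\pi_1\dots\pi_k$ has descent set $I\cap[k-1]$ after its last $k-r$ entries are sorted into decreasing order. So $E_k$ has probability $f_k(k-r)!/k!=g_k/r!$. The claim follows from $E_{r+1}\subseteq\dots\subseteq E_m$.
\end{proof}

\section{Coefficients in the $c$-base}\label{sec:c}

We first recover \cite[Theorem 3.3]{Bencs}.

\begin{Pro}\label{pro:c}
The numbers $c_0(I),\dots,c_m(I)$ are non-negative integers.
\end{Pro}

\begin{proof}
Substituting $\binom zj=\sum_{k=0}^j(-1)^{j-k}\binom{z+1}k$ into \eqref{eq:alt} gives
\[
 c_k(I)=\sum_{j\in I_0,\;j\ge k}(-1)^{m-j-|I\setminus[j]|}f_j .
\]
The terms with $j>r$ are positive. If there are other terms, then $f_{r+1}$ is present too, and by Lemma~\ref{lem:growth}(i) it is at least the sum of their absolute values.
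\end{proof}

\section{Coefficients in the $a$-base}\label{sec:a}

In \cite[Corollary 4.4]{Bencs} the log-concavity of $a_k(I)$ is deduced from a theorem of Stanley on linear extensions and a theorem of Brenti on the substitution $x\mapsto x+1$. Gaetz and Gao \cite{GG} replaced the first of these by an induction. The argument below needs neither. It is related to the known fact that $P(x+1)$ has log-concave coefficients whenever those of $P(x)$ are non-negative and non-decreasing \cite{CYZ,LM}.

\begin{Pro}\label{pro:a}
Let $I\neq\emptyset$. The sequence $a_k(I)/\binom mk$, $0\le k\le m$, is non-negative and concave. Consequently $a_0(I),\dots,a_m(I)$ is log-concave.
\end{Pro}

\begin{proof}
For $0\le j\le m$ we have $\binom{z-j}{m-j}=\sum_k\binom{m-j}k\binom{z-m}k$ by Vandermonde's identity, and $\binom{m-j}k/\binom mk=\binom{m-k}j/\binom mj$. So \eqref{eq:last} gives
\[
 \frac{a_k(I)}{\binom mk}=\sum_{\sigma\in D(I^-,m)}\left(1-\frac{\binom{m-k}{\sigma_m}}{\binom m{\sigma_m}}\right).
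\]
Each summand is non-negative. It is concave in $k$, because its increment from $k$ to $k+1$ is $\binom{m-k-1}{\sigma_m-1}/\binom m{\sigma_m}$, which is non-increasing for $0\le k<m$. A non-negative concave sequence is log-concave by the AM--GM inequality, and so is its product with the log-concave sequence $\binom mk$.
\end{proof}

\section{On the location of the roots}\label{sec:root}

We now prove the main theorem. For part (1) we apply the comparison of \cite[Corollary 5.3]{Bencs} directly to \eqref{eq:last}. The summation by parts in (2) is the one familiar from the Enestr\"om--Kakeya theorem.

\begin{Th}\label{th:main}
Let $I\ne\emptyset$. Every complex root $z_0$ of $d(I,z)$ satisfies
\begin{enumerate}
 \item $|z_0|\le m$,
 \item $|z_0-m|\le m+1$.
\end{enumerate}
Consequently $-1\le\Re z_0\le m$.
\end{Th}

\begin{proof}
(1) Let $|z|>m$. By \eqref{eq:last},
\[
 \frac{d(I,z)}{\binom zm}=\sum_{\sigma\in D(I^-,m)}\left(1-\prod_{i=0}^{\sigma_m-1}\frac{m-i}{z-i}\right).
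\]
Since $|z-i|>m-i$, each of the $f_m\ge1$ summands has positive real part. So $d(I,z)\ne0$.

(2) Let $|z-m|>m+1$. Then $|z-k|>k+1$ for $0\le k\le m$, and therefore $1=\left|\binom z0\right|<\left|\binom z1\right|<\dots<\left|\binom zm\right|$. By Lemma~\ref{lem:growth}(i), the terms of \eqref{eq:alt} with $k\le r$ have a sum of modulus at most $f_{r+1}\left|\binom zr\right|$. Since $\binom kr\binom zk=\binom zr\binom{z-r}{k-r}$, the other terms add up to $\binom zr H$, where
\[
 H=\sum_{k=r+1}^m(-1)^{m-k}g_k\binom{z-r}{k-r}.
\]
It is thus enough to show that $|H|>f_{r+1}$.

Put $B_k=\binom{z-r-1}{k-r}$ and $g_r=0$. As $B_k/B_{k-1}=(z-k)/(k-r)$, we have $1=|B_r|<|B_{r+1}|<\dots<|B_m|$. Pascal's rule $\binom{z-r}{k-r}=B_k+B_{k-1}$ gives
\[
 H=g_mB_m-\sum_{k=r}^{m-1}(-1)^{m-k}(g_{k+1}-g_k)B_k .
\]
The differences $g_{k+1}-g_k$ are non-negative by Lemma~\ref{lem:growth}(ii), so
\begin{align*}
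 |H|&\ge g_m|B_m|-\sum_{k=r}^{m-1}(g_{k+1}-g_k)|B_k|
 =\sum_{k=r+1}^m g_k\bigl(|B_k|-|B_{k-1}|\bigr)\\
 &\ge g_{r+1}\bigl(|z-r-1|-1\bigr)>(r+1)g_{r+1}=f_{r+1}.\qedhere
\end{align*}
\end{proof}

\section{Some remarks and a smaller disk}\label{sec:disk}

For even $m$, the polynomial $d(\{m\},z)=\binom zm-1$ vanishes at $-1$ and at $m$. So the disk with diameter $[-1,m]$ is the smallest one that could contain all the roots. We show that it does. From the earlier sections we use only \eqref{eq:rec}.

Let $\alpha_1>\dots>\alpha_s=0$ be the elements of $\{0,\dots,m\}\setminus I$, and let $N_l(z)=\prod_{i=1}^l(z-\alpha_i)$. For any numbers $c,\gamma_1,\dots,\gamma_s$, with $\gamma_{s+1}=0$, writing $z-c=(z-\alpha_l)-(c-\alpha_l)$ gives
\begin{equation}\label{eq:shift}
 (z-c)\sum_{l=1}^s\frac{\gamma_l}{N_l(z)}=\gamma_1-\sum_{l=1}^s\frac{(c-\alpha_l)\gamma_l-\gamma_{l+1}}{N_l(z)} .
\end{equation}
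This identity holds for any other choice of the $\alpha_i$ as well.

The next lemma is due to Jiradilok and McConville \cite[Section 2]{JM}, in different notation. They derive it from Naruse's formula and the Slice and Push Inequality. We prove it by a direct induction.

\begin{Lemma}\label{lem:JM}
There are $\gamma_1,\dots,\gamma_s\ge0$ with $\gamma_{l+1}\le l\gamma_l$ for all $l$, such that
\[
 d(I,z)=z(z-1)\cdots(z-m)\sum_{l=1}^s\frac{\gamma_l}{N_l(z)} .
\]
\end{Lemma}

\begin{proof}
For $0\le k\le m$ put
\[
 U_k(z)=\frac{d(I\cap[k],z)}{z(z-1)\cdots(z-k)}.
\]
Within this proof, $s$, $\alpha_l$ and $N_l$ refer to the set $\{0,\dots,k\}\setminus I$. Let $\delta_l=k+1-l-\alpha_l$. This is the number of elements of $I$ in $(\alpha_l,k]$, so $0\le\delta_1\le\dots\le\delta_s$. We show by induction on $k$ that $U_k=\sum_l\gamma_l/N_l$, where all $\gamma_l\ge0$, and $\gamma_{l+1}\le l\gamma_l$ whenever $\delta_l>0$. For $k=m$ every $\delta_l$ is positive, so this is the lemma. For $k=0$ we have $U_0=1/z$.

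If $k+1\notin I$, then $U_{k+1}=U_k/(z-k-1)$. The lists $(\alpha_l)$, $(\gamma_l)$, $(\delta_l)$ acquire the new first entries $k+1$, $0$, $0$, and the claim persists.

If $k+1\in I$, then $(z-k-1)U_{k+1}(z)=U_k(k+1)-U_k(z)$ by \eqref{eq:rec}. Define non-negative numbers $\gamma'_l$ by $\gamma'_{s+1}=0$ and
\[
 (l+\delta_l)\gamma'_l=\gamma_l+\gamma'_{l+1}.
\]
By \eqref{eq:shift} we have $(z-k-1)\sum_l\gamma'_l/N_l(z)=\gamma'_1-U_k(z)$. Setting $z=k+1$ gives $\gamma'_1=U_k(k+1)$, and so $U_{k+1}=\sum_l\gamma'_l/N_l$.

It remains to prove $\gamma'_{l+1}\le l\gamma'_l$, or equivalently $\delta_l\gamma'_l\le\gamma_l$, for all $l$. The first form is clear for $l=s$, and the second is clear when $\delta_l=0$. In the other cases, downward induction on $l$ gives $\delta_l\gamma'_{l+1}\le\delta_{l+1}\gamma'_{l+1}\le\gamma_{l+1}\le l\gamma_l$, and hence
\[
 \delta_l\gamma'_l=\frac{\delta_l\gamma_l+\delta_l\gamma'_{l+1}}{l+\delta_l}\le\gamma_l.\qedhere
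\]
\end{proof}

\begin{Th}\label{th:disk}
Let $I\ne\emptyset$. Every complex root $z_0$ of $d(I,z)$ satisfies $\left|z_0-\frac{m-1}2\right|\le\frac{m+1}2$.
\end{Th}

\begin{proof}
Let $z$ lie outside this disk. We must show that the sum $\sum_l\gamma_l/N_l(z)$ of Lemma~\ref{lem:JM} is not zero. This is clear if $s=1$, so let $s\ge2$. The factor $z-\alpha_1$ is common to $N_1,\dots,N_s$, so we may replace $\alpha_1$ by $\alpha_2+1$. Put $c=\alpha_2+2$. Then
\begin{equation}\label{eq:nodes}
 \alpha_1=c-1,\qquad \alpha_2=c-2,\qquad s-l\le\alpha_l\le c-l,\qquad s\le c\le m.
\end{equation}

The sequence $\gamma_l/(l-1)!$ is non-negative, non-increasing and not identically zero. So our sum is a non-trivial combination, with non-negative coefficients, of the sums $S_j(z)=\sum_{l=1}^j(l-1)!/N_l(z)$ for $1\le j\le s$. By \eqref{eq:shift},
\[
 (z-c)S_j(z)=1-V_j(z),\qquad V_j(z)=\frac{j!}{N_j(z)}+\sum_{l=2}^j\frac{(c-\alpha_l-l)(l-1)!}{N_l(z)} .
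\]
It suffices to prove $|V_j(z)|<1$, since then every $(z-c)S_j(z)$ has positive real part. Note that $V_j(c)=1$, and that $0\le c-\alpha_l-l\le c-j$ by \eqref{eq:nodes}.

Let $W_j$ be the number obtained from $V_j(z)$ on replacing each $N_l(z)$ by $|N_l(-1)|$. We claim that $W_j\le1$. First, $W_1=1/c$. For $2\le l\le j$, \eqref{eq:nodes} gives $|N_l(-1)|\ge c(c-1)(j-2)!/(j-l)!$. So for $j\ge2$,
\[
 c(c-1)W_j\le j(j-1)+(c-j)\sum_{l=2}^j\frac{j-1}{\binom{j-1}{l-1}} .
\]
The last term of the sum is $j-1$ and the others are at most $1$, so the sum is at most $2j-3\le c+j-1$. The claim follows from $j(j-1)+(c-j)(c+j-1)=c(c-1)$.

Finally we interpolate between the points $-1$ and $c$. Let $x$ be the point of $[-1,c]$ nearest to $\Re z$, and let $\lambda=(c-x)/(c+1)\in[0,1]$. For $0\le\alpha\le c-1$ we have
\[
 |z-\alpha|^2>(x-\alpha)^2+(x+1)(c-x)=\lambda(\alpha+1)^2+(1-\lambda)(c-\alpha)^2 .
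\]
If $x=\Re z$, the inequality holds because $z$ is outside the closed disk with diameter $[-1,c]$. Otherwise it holds because $(x+1)(c-x)=0$ and $|\Re z-\alpha|>|x-\alpha|$. The two sides of the equality are affine in $x$ and agree at $x=-1$ and $x=c$. Two applications of the weighted AM--GM inequality now give, for $l\ge 1$,
\[
 \frac1{|N_l(z)|}<\frac1{|N_l(-1)|^{\lambda}N_l(c)^{1-\lambda}}\le\frac\lambda{|N_l(-1)|}+\frac{1-\lambda}{N_l(c)} .
\]
The coefficients of $V_j$ are non-negative and not all zero, so $|V_j(z)|<\lambda W_j+(1-\lambda)V_j(c)\le1$.
\end{proof}

\end{document}
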